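\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rd}{{\rm d}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\bf E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AR}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the Wegner estimate\\ for the random magnetic Laplacian on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the magnetic Laplacian on the square lattice with independent random fluxes
and give a short proof of the Wegner estimate of Erd\H os and Hasler.
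It combines a Schwarz inequality on a single plaquette with the fact that
the eigenvalues cross a typical energy at most twice as the phase of one edge
makes a full turn. The proof covers the same energies, requires no smoothness
of the flux densities, and gives a bound that is linear in the volume.
\end{abstract}

\medskip

{\it Running title:} Short proof of a magnetic Wegner estimate

\section{Introduction}

We study a quantum particle on $\Z^2$ whose hopping amplitudes have modulus one
and random phases. The magnetic fluxes through the plaquettes are independent, and they
are the only source of disorder. Erd\H os and Hasler \cite{EH} proved a Wegner estimate
for this model. If the fluxes have $C^2$ densities supported away from $0$ and $\pi$, then
the Hamiltonian in a box $\Lambda$ has on average at most $C\eta|\Lambda|^4$ eigenvalues
in any interval of length $\eta$ below a fixed energy $E^*<4-\sqrt8$.
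From this they deduced Anderson localization at the spectral edges.

The purpose of this paper is to give a simpler proof of their estimate.
The argument also improves the bound to $C\eta|\Lambda|$, with an explicit constant,
and it only needs the densities to be bounded.

The earlier work on this model starts with Nakamura \cite{Na}, who proved Lifshitz tails.
Klopp, Nakamura, Nakano and Nomura \cite{KNNN} obtained a Wegner estimate and localization
for fields whose fluxes cancel in pairs. They used a monotonicity property of the eigenvalues
which is not available for independent fluxes. The idea of \cite{EH}, and of
its continuum counterpart \cite{EH2}, is to replace monotonicity by a lower bound
on the current of an eigenfunction. In \cite{EH} this bound comes from a case analysis of the
eigenvalue equation near the maximum of the eigenfunction. Four nonlocal gauges
turn it into a bound on the squares of the flux derivatives of the eigenvalue.
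These squares are then averaged by means of a trace inequality for second derivatives
from \cite{EH2} and two integrations by parts, and multiple eigenvalues are treated separately
by analytic perturbation theory. We know of no other proof for independent fluxes.

We keep the current as the central object and replace these steps by two observations.
First, the total current of \emph{any} normalized vector is at least a constant times
the amount by which its energy lies below $4-\sqrt8$. This follows from the Schwarz
inequality in $\R^2$, without the eigenvalue equation.
Second, if the edge phases are used as variables, the current through an edge
is the speed of the eigenvalue under a rotation of that phase. Integrating the speed counts
level crossings. There are at most two of them, because
the characteristic polynomial has trigonometric degree one in each phase.
Only first derivatives occur, and multiple eigenvalues need no separate treatment.

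Several ingredients are borrowed. Besides the use of the current,
we take from \cite[Section 5]{EH} the observation that a flux other than $0$ and $\pi$
forces a current on any plaquette where the wave function has no zero;
\eqref{flux} below is a quantitative form of it. Splitting the energy into plaquettes goes back to
\cite{Na,KNNN}, and single edge phases are varied in \cite{KNNN}.
The trigonometric dependence of a determinant on a phase is familiar from
the Floquet theory of Jacobi matrices, and counting crossings by the total variation is due
to Banach \cite{Ba}. For random potentials, analytic dependence on the disorder has
served as a substitute for monotonicity, in a different way, in \cite{Bo,ESS}.

\section{Model and Results}

Our notation is close to that of \cite{EH}. An \emph{arrow} is an ordered pair
$a=(a_i,a_t)$ of nearest neighbors in $\Z^2$, and $\bar a=(a_t,a_i)$ is its reverse.
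A \emph{plaquette} is the set of the four corners of a unit square. We write $\FF$ for the set
of plaquettes and $\partial f$ for the four arrows that run counterclockwise around $f\in\FF$.
Every arrow belongs to $\partial f$ for exactly one $f$, and every site belongs to four plaquettes.

Let $\Lambda\subset\Z^2$ be a finite rectangle. Let $\AR_\Lambda$ and $\FF_\Lambda$ be the sets
of arrows and plaquettes contained in $\Lambda$, and let $\AR_\Lambda^+\subset\AR_\Lambda$
consist of the arrows pointing up or to the right. Note that $|\AR_\Lambda^+|\le2|\Lambda|$.
With $\T=\R/2\pi\Z$, a \emph{vector potential} on $\Lambda$ is a map $A:\AR_\Lambda\to\T$
with $A(\bar a)=-A(a)$. These maps form a torus $\GG_\Lambda$ with coordinates
$A(a)$, $a\in\AR_\Lambda^+$. The flux through $f\in\FF_\Lambda$ and the Hamiltonian
on $\ell^2(\Lambda)$ are
$$
\rd A(f)=\sum_{a\in\partial f}A(a),\qquad
[H_\Lambda(A)\psi](x)=4\psi(x)-\sum_{y\in\Lambda,\ |x-y|=1}e^{iA(x,y)}\psi(y).
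$$

We recall two standard facts. The map $\rd:\GG_\Lambda\to\T^{\FF_\Lambda}$ is onto:
set $A=0$ on the horizontal arrows and solve for the vertical ones from left to right.
Moreover, the eigenvalues of $H_\Lambda(A)$ depend only on $\rd A$. Indeed, if $\rd A'=\rd A$, then
$A'(a)-A(a)=\gamma(a_i)-\gamma(a_t)$ for some $\gamma:\Lambda\to\T$, and so
$H_\Lambda(A')=e^{i\gamma}H_\Lambda(A)e^{-i\gamma}$.

Let $\omega=(\omega_f)_{f\in\FF}$ be independent $\T$-valued random variables with densities $v_f$,
which may depend on $f$. Let $A_\omega$ be any vector potential with fluxes $\omega_f$.
For $b\in(0,\pi/2)$ put
$$
\T_b=\{\theta\in\T:\ |\sin\theta|\ge\sin b\}.
$$
This is the set of points at distance at least $b$ from both $0$ and $\pi$.

\bigskip
\noindent
{\bf Assumption B($\boldsymbol{b,D}$).} Each $v_f$ is bounded by $D$ and vanishes outside $\T_b$.

\bigskip

Let $\chi_{E,\eta}$ be the indicator function of $[E-\eta/2,E+\eta/2]$ and let $\Ec=4-\sqrt8$.

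\begin{theorem}\label{thm:weg}
Let Assumption {\bf B($\boldsymbol{b,D}$)} hold and let $E^*<\Ec$. Then for every finite
rectangle $\Lambda$ and all $E\in\R$, $\eta\ge0$ with $E+\eta/2\le E^*$,
\begin{equation}\label{wegner}
\E\,\Tr\chi_{E,\eta}(H_\Lambda(A_\omega))\le\frac{16\pi D^2}{(\Ec-E^*)\sin b}\;\eta\,|\Lambda|.
\end{equation}
\end{theorem}

\noindent
{\bf Remark.} Theorem 2.1 of \cite{EH} assumes in addition that $\|v_f\|_{C^2}\le D$, and it
gives the bound $C(b,D,E^*)\,\eta L^8$ for $\Lambda_L=\{-L,\dots,L\}^2$.
It is contained in Theorem~\ref{thm:weg}, since $|\Lambda_L|\le9L^2$ for $L\ge1$.
Conjugation by $(-1)^{x_1+x_2}$ maps $H_\Lambda$ to $8-H_\Lambda$, so \eqref{wegner} also
holds for intervals above $8-E^*$.

\bigskip

We record the consequences when all fluxes have the same density $v$. The integrated
density of states $k(E)$ is the almost sure limit of $|\Lambda_L|^{-1}$ times the number of
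eigenvalues of $H_{\Lambda_L}(A_\omega)$ up to $E$, see \cite{Na}. By \eqref{wegner} and dominated
convergence, $k$ is Lipschitz continuous on $(-\infty,E^*]$.
If moreover $v\in C^2(\T)$ and $\pm b\in\operatorname{supp}v$, then by
\cite{Na} and \cite[Theorem 1.2]{KNNN} the corresponding operator $H(A_\omega)$ on $\ell^2(\Z^2)$ has
almost sure spectrum $[E_0,8-E_0]$, where $E_0=4-4\cos(b/4)<\Ec$, and
$$
\limsup_{E\downarrow E_0}\frac{\log(-\log k(E))}{\log(E-E_0)}\le-1 .
$$
In \cite{EH}, localization is obtained by inserting this Lifshitz tail and the Wegner estimate into
the standard multiscale analysis \cite{S,Ki}. That step is unchanged and we do not reproduce it.
With Theorem~\ref{thm:weg} as its input, it gives the following.

\begin{theorem}[{\cite[Theorem 2.2]{EH}}]\label{thm:loc}
Let the fluxes be i.i.d.\ with a density $v\in C^2(\T)$ such that
$\pm b\in\operatorname{supp}v\subset\T_b$. Then for some $E_{\rm loc}>E_0$, almost surely,
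the spectrum of $H(A_\omega)$ in $[E_0,E_{\rm loc}]$ is dense pure point, with exponentially
decaying eigenfunctions.
\end{theorem}

\section{Proof of the Wegner estimate: Theorem \ref{thm:weg}}

Fix $\Lambda$, write $H=H_\Lambda$, and let $Y_a=\partial/\partial A(a)$ for $a\in\AR_\Lambda^+$.
For $\psi\in\ell^2(\Lambda)$ and $a\in\AR_\Lambda$ we define the hopping term and the \emph{current} by
$$
z_a=\overline{\psi(a_i)}\,e^{iA(a)}\psi(a_t),\qquad J_\psi(a)=2\operatorname{Im}z_a .
$$
Since $z_{\bar a}=\overline{z_a}$, we have $J_\psi(\bar a)=-J_\psi(a)$ and, for fixed $\psi$,
\begin{equation}\label{form}
(\psi,H(A)\psi)=4\|\psi\|^2-\sum_{a\in\AR_\Lambda}z_a,\qquad Y_a(\psi,H(A)\psi)=J_\psi(a).
\end{equation}

Let $\lambda_1(A)\le\dots\le\lambda_{|\Lambda|}(A)$ be the eigenvalues of $H(A)$, repeated according
to multiplicity. By the min-max principle they are Lipschitz functions of $A$.
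Hence all derivatives $Y_a\lambda_\ell$ exist at almost every point $A_0\in\GG_\Lambda$.
At such a point the Hellmann--Feynman formula
\begin{equation}\label{HF}
Y_a\lambda_\ell=J_{\psi_\ell}(a)
\end{equation}
holds for every orthonormal basis with $H(A_0)\psi_\ell=\lambda_\ell(A_0)\psi_\ell$, whether or not the
eigenvalues are simple. To see this, recall Ky Fan's principle \cite{F}: the sum of the $n$ lowest
eigenvalues of a Hermitian matrix is at most the sum of its expectations in any $n$ orthonormal vectors. Thus
$$
A\mapsto\sum_{\ell\le n}\big[(\psi_\ell,H(A)\psi_\ell)-\lambda_\ell(A)\big]
$$
is nonnegative and vanishes at $A_0$, so its $Y_a$-derivative vanishes there.
Subtracting these identities for consecutive $n$ gives \eqref{HF}.

The theorem rests on two deterministic estimates, which are proved in
Sections~\ref{sec:prop} and~\ref{sec:cross}.

\begin{proposition}\label{prop:current}
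If $\rd A(f)\in\T_b$ for all $f\in\FF_\Lambda$, then every unit vector $\psi\in\ell^2(\Lambda)$ satisfies
$$
\Ec-(\psi,H(A)\psi)\le\frac{2}{\sin b}\sum_{a\in\AR_\Lambda^+}|J_\psi(a)| .
$$
\end{proposition}

\begin{lemma}\label{lem:cross}
For $a\in\AR_\Lambda^+$ let $S_a=\sum_\ell\chi_{E,\eta}(\lambda_\ell)\,|Y_a\lambda_\ell|$.
For any fixed values of the coordinates other than $A(a)$,
$$
\int_0^{2\pi}S_a\;\rd A(a)\le2\eta .
$$
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{thm:weg}.}
We first write the expectation as an integral over vector potentials.
Let $\mu$ be the uniform probability measure on the torus $\GG_\Lambda$.
The map from $A$ to its fluxes is a continuous surjective homomorphism of tori,
so under $\mu$ the fluxes are independent and uniformly distributed.
Put $\rho_f(A)=2\pi v_f(\rd A(f))$. Then any product of distinct $\rho_f$ has $\mu$-integral one.
Since the eigenvalues depend only on the fluxes,
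\begin{equation}\label{lift}
\E\,\Tr\chi_{E,\eta}(H(A_\omega))=\int\Tr\chi_{E,\eta}(H(A))\,\rho(A)\,\rd\mu(A),
\qquad\rho=\prod_{f\in\FF_\Lambda}\rho_f .
\end{equation}

Where $\rho>0$, all fluxes lie in $\T_b$. We apply Proposition~\ref{prop:current} to each $\psi_\ell$
with $\chi_{E,\eta}(\lambda_\ell)=1$, use $\lambda_\ell\le E^*$ and \eqref{HF}, and sum over $\ell$.
For almost every $A$ with $\rho(A)>0$ this gives
\begin{equation}\label{count}
(\Ec-E^*)\,\Tr\chi_{E,\eta}(H(A))\le\frac{2}{\sin b}\sum_{a\in\AR_\Lambda^+}S_a(A).
\end{equation}

Fix $a$. An edge borders two plaquettes, so at most two of the factors $\rho_f$ depend on the
coordinate $A(a)$. Their product is at most $(2\pi D)^2$; here $2\pi D\ge1$ because $v_f$ is a probability
density. After using this bound, we integrate over that coordinate by Lemma~\ref{lem:cross}.
The product of the remaining factors has integral one, and therefore
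\begin{equation}\label{average}
\int S_a\,\rho\,\rd\mu\le(2\pi D)^2\,\frac{2\eta}{2\pi}=4\pi D^2\eta .
\end{equation}
Now \eqref{wegner} follows from \eqref{lift}, \eqref{count}, \eqref{average} and
$|\AR_\Lambda^+|\le2|\Lambda|$. \qed

\section{Proof of Proposition \ref{prop:current}}\label{sec:prop}

Extend $\psi$ by zero outside $\Lambda$, and accordingly set $z_a=0$ for $a\notin\AR_\Lambda$.
For $f\in\FF$ let
$$
m_f=\min_{a\in\partial f}|z_a| ,
$$
so that $m_f=0$ unless $f\in\FF_\Lambda$. We compare $m_f$ first with the energy and then with the current.

Let $u_1,u_2,u_3,u_4$ be the values of $|\psi|$ at the corners of $f$, in cyclic order and
labeled so that $m_f=u_1u_2$. By the Schwarz inequality,
\begin{align*}
\sum_{a\in\partial f}|z_a|-2m_f&=u_1(u_4-u_2)+u_3(u_4+u_2)\\
&\le\sqrt{u_1^2+u_3^2}\,\sqrt{2(u_2^2+u_4^2)}\;\le\;\frac1{\sqrt2}\sum_{x\in f}|\psi(x)|^2 .
\end{align*}
In the sum over all $f\in\FF$ each arrow occurs once and each site four times. Hence
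$\sum_a|z_a|\le\sqrt8+2\sum_fm_f$, and \eqref{form} yields
\begin{equation}\label{energy}
\Ec-(\psi,H(A)\psi)\le2\sum_{f\in\FF_\Lambda}m_f .
\end{equation}

If $m_f>0$, write $z_a=|z_a|e^{i\varphi_a}$ for $a\in\partial f$. The phases of $\psi$ cancel around $f$,
so $\sum_{a\in\partial f}\varphi_a=\rd A(f)$ in $\T$. Since $|\sin(s+t)|\le|\sin s|+|\sin t|$, we obtain
\begin{equation}\label{flux}
2m_f\,|\sin\rd A(f)|\le\sum_{a\in\partial f}2|z_a|\,|\sin\varphi_a|=\sum_{a\in\partial f}|J_\psi(a)| .
\end{equation}
By assumption $|\sin\rd A(f)|\ge\sin b$. Thus the right side of \eqref{energy} is at most
$$
\frac1{\sin b}\sum_{a\in\AR_\Lambda}|J_\psi(a)|=\frac2{\sin b}\sum_{a\in\AR_\Lambda^+}|J_\psi(a)| ,
$$
as claimed. \qed

\section{Proof of the crossing lemma: Lemma \ref{lem:cross}}\label{sec:cross}

We regard $H$ and its eigenvalues as functions of $\theta=A(a)\in[0,2\pi)$. The change of variables
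formula for a Lipschitz function $g$ of one variable (\cite{Ba}, or \cite[Section 3.3]{EG})
states that for any interval $I$
$$
\int_{g^{-1}(I)}|g'(\theta)|\,\rd\theta=\int_I\#\{\theta:\ g(\theta)=t\}\,\rd t .
$$
Applying it to each $\lambda_\ell$, we get
$$
\int_0^{2\pi}S_a\,\rd\theta=\int_{E-\eta/2}^{E+\eta/2}N(t)\,\rd t,
\qquad N(t)=\#\{(\ell,\theta):\ \lambda_\ell(\theta)=t\}.
$$
It therefore suffices to show that $N(t)\le2$ whenever $t$ is not one of the finitely many
numbers $\lambda_\ell(0)$.

Only two entries of $H(\theta)$ depend on $\theta$, and they equal $-e^{i\theta}$ and $-e^{-i\theta}$.
A determinant is affine in each entry, so
$$
p(\theta):=\prod_\ell(\lambda_\ell(\theta)-t)=\det(H(\theta)-t)=c_{-1}e^{-i\theta}+c_0+c_1e^{i\theta}
$$
with coefficients independent of $\theta$. As $p(0)\ne0$, the function $e^{i\theta}p(\theta)$ is a nonzero
polynomial of degree at most two in $e^{i\theta}$. Hence $p$ has at most two zeros in $[0,2\pi)$,
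counted with multiplicity. If $n$ of the eigenvalues equal $t$ at $\theta_0$, then
$p(\theta)=O(|\theta-\theta_0|^n)$ by their Lipschitz continuity, so $\theta_0$ is a zero of
multiplicity at least $n$. This proves $N(t)\le2$. \qed

\bigskip
\noindent
{\bf Remark.} The same argument gives a H\"older bound when the support condition is dropped
and only $v_f\le D$ is assumed, as for uniformly distributed fluxes.
Let $0<\eta\le1$, put $b=\sqrt\eta$, and use \eqref{flux} only for the plaquettes with flux in $\T_b$.
For any other plaquette $f\in\FF_\Lambda$ pick $(x,y)\in\partial f$. The sum of $m_f$ over the orthonormal basis
$(\psi_\ell)$ is at most $\sum_\ell|\psi_\ell(x)\psi_\ell(y)|\le1$. By \eqref{energy}, which
holds for all $A$, inequality \eqref{count} thus remains true after adding
$2\,\#\{f\in\FF_\Lambda:\rd A(f)\notin\T_b\}$ to its right side.
This term has expectation at most $8bD|\Lambda|$, and \eqref{average} is unaffected. Consequently
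$$
\E\,\Tr\chi_{E,\eta}(H_\Lambda(A_\omega))\le C(D,E^*)\,\sqrt\eta\;|\Lambda|
\qquad\text{for }E+\eta/2\le E^*<\Ec .
$$

\end{document}
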